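\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ang}[1]{\langle#1\rangle}
\newcommand{\e}{\epsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tf}{\tilde{f}}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of a relative Szemer\'edi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The relative Szemer\'edi theorem is the combinatorial half of the Green-Tao theorem on arithmetic progressions in the primes. Conlon, Fox, and Zhao proved it under a weak linear forms condition, and Zhao showed that it then holds with the same constant as Szemer\'edi's theorem.

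We give a short and complete proof of Zhao's version, for progressions of every length. Apart from Szemer\'edi's theorem, the only tool is the Cauchy-Schwarz inequality.

The proof rests on two devices. (1) The dense model is built by splitting a partition of unity, with no separating hyperplane and no polynomial approximation. (2) The counting lemma comes from a one-line inequality that replaces an unbounded function by the sign of a dual function, with no truncation.
\end{abstract}

\maketitle

\section{Introduction}

Green and Tao~\cite{GT08} proved that there are arithmetic progressions (APs) of primes of every finite length. Szemer\'edi's theorem~\cite{Sze75} supplies long APs only in sets of positive density, and they bridged the gap with a \emph{relative Szemer\'edi theorem}. This says that a nonnegative function $f$ with mean at least $\delta>0$ has a large weighted count of $k$-term APs even if it is unbounded, as long as it lies below a pseudorandom function $\nu$.

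The original theorem imposed both a linear forms condition and a correlation condition on $\nu$. Conlon, Fox, and Zhao~\cite{CFZ15} weakened the first and removed the second. Zhao~\cite{Zhao14} then showed that, under their hypothesis, the lower bound on the count is the same as for bounded functions.

The simplest proof of Zhao's theorem that we know is the one in the exposition~\cite{CFZ14}. It has two halves. The \emph{dense model theorem}, which goes back to \cite{GT08,TZ08}, approximates $f$ in a cut-type norm by a function $\tf$ with values in $[0,1]$. Its proof, following \cite{Gow10,RTTV08}, uses the separating hyperplane theorem and the Weierstrass approximation theorem. The \emph{counting lemma} says that $f$ and $\tf$ have nearly equal AP counts. It is proved for weighted hypergraphs by an induction called densification. Each step builds a new pair of hypergraphs, truncates one of them, uses the induction hypothesis to show that the pair is still close in cut norm, and then uses the induction hypothesis again on that pair.

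In this note we keep the two halves and replace both proofs. We take the dense model to be a weighted sum of the members of a partition of unity. By construction it is a polynomial in the test functions that define the norm, so no polynomial approximation is needed.

For the counting lemma, we show that a large AP count stays large when one of its $k$ functions is replaced by a suitable sign pattern. Doing this $k-1$ times leaves an expression that the norm bounds by definition. Nothing is truncated, no closeness in cut norm has to be carried from step to step, and the majorant never changes. One lemma supplies all the cancellation that the two halves need from $\nu$.

Both arguments have close relatives. The overall plan and the choice of a cut-type norm are Zhao's. Our dense model combines the energy increment of Frieze and Kannan~\cite{FK99} with the small clipped steps of Trevisan, Tulsiani, and Vadhan~\cite{TTV09}. Energy increments over ordinary partitions produce dense models in \cite{GT08,RTTV08} and, for random sets, in \cite{Nen26}. Densification and the strong linear forms estimate are due to Conlon, Fox, and Zhao. Densification of signed functions, one factor at a time, appears in the work of Tao and Ziegler~\cite{TZ14} and of Dodos and Kanellopoulos~\cite{DK}; see also \cite[\S8]{TT} and \cite[\S6]{GrT26}. The argument closest to our counting lemma is \cite[Prop.~2.1]{DK}. It concerns Gowers norms, makes a different assumption on $\nu$, and cuts the dual function at a threshold. What we add are the splitting step \eqref{eq:split} and the sign step \eqref{eq:sign}, which we apply directly to the AP count.

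The shorter argument also loses less. If $f$ and $\tf$ are at distance $\e$, then $\e$ contributes $O(\e^{1/2^{k-1}})$ to the error in our counting lemma. Rimani\'c and Wolf~\cite[Prop.~2.7]{RW} tracked the proof in \cite{CFZ15} and obtained $O(\e^{1/2^{2^k-1}})$. We do not weaken the hypothesis on $\nu$, and we do not treat the relative hypergraph removal lemma of \cite{CFZ15}.

\medskip

After stating the theorem in \S\ref{sec:def}, we construct the dense model in \S\ref{sec:model} and prove the counting lemma in \S\ref{sec:count}. The theorem is deduced in \S\ref{sec:proof}.

\section{Definitions and results}\label{sec:def}

\subsection*{Notation}
\emph{Asymptotics.} An integer $k\ge3$ is fixed throughout. Both $X\ll Y$ and $X=O(Y)$ mean that $\abs{X}\le CY$ with $C$ depending only on $k$. The symbol $o(1)$ refers to the limit $N\to\infty$, and subscripts record parameters on which the rate may depend.

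\noindent
\emph{Averages.} Let $\ZZ_N=\ZZ/N\ZZ$ and $[k]=\{1,\dots,k\}$. The symbol $\EE$ denotes a uniform average, taken over the variables after the bar, or over all variables if there is no bar. For real functions on $\ZZ_N$ we put $\ang{f,g}=\EE[fg]$ and
\[
\Lambda(f_1,\dots,f_k)=\EE\Bigl[\prod_{i=1}^k f_i(n+(i-1)d)\Bigm| n,d\in\ZZ_N\Bigr],
\qquad \Lambda(f)=\Lambda(f,\dots,f).
\]

The one result that we assume is Szemer\'edi's theorem, in the form given in \cite[Prop.~2.3]{GT08}.

\begin{theorem}[Szemer\'edi's theorem, weighted version]\label{thm:sz}
For each $k\ge3$ and $0<\delta\le1$ there is $c(k,\delta)>0$ such that
\[
\Lambda(f)\ge c(k,\delta)-o_{k,\delta}(1)
\]
uniformly over all $f\colon\ZZ_N\to[0,1]$ with $\EE[f]\ge\delta$.
\end{theorem}

The hypothesis on $\nu$ involves the linear forms
\[
\psi_j(x)=\sum_{i=1}^k(i-j)x_i\qquad(j\in[k]).
\]
Since $x_j$ does not occur in $\psi_j$, we also regard $\psi_j$ as a function on $\ZZ_N^{[k]\setminus\{j\}}$. One of its coefficients is $\pm1$, so $\psi_j(x)$ is uniform in $\ZZ_N$ when $x$ is uniform. Given $2k$ variables $x_i^{(0)},x_i^{(1)}\in\ZZ_N$, $i\in[k]$, and $\omega\in\{0,1\}^{[k]\setminus\{j\}}$, we write $x^{(\omega)}=(x_i^{(\omega_i)})_{i\ne j}$.

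\begin{definition}[Linear forms condition \cite{CFZ15}]\label{def:lfc}
A function $\nu\colon\ZZ_N\to\RR_{\ge0}$ satisfies the \emph{$k$-linear forms condition with error $\eta$} if, for all exponents $n_{j,\omega}\in\{0,1\}$,
\begin{equation}\label{eq:lfc}
\Bigl|\EE\Bigl[\prod_{j=1}^k\ \prod_{\omega\in\{0,1\}^{[k]\setminus\{j\}}}\nu\bigl(\psi_j(x^{(\omega)})\bigr)^{n_{j,\omega}}\Bigr]-1\Bigr|\le\eta.
\end{equation}
A sequence $\nu=\nu^{(N)}$ satisfies the \emph{$k$-linear forms condition} if one can take $\eta=o(1)$.
\end{definition}

\begin{example}
When $k=3$ the forms are $x_2+2x_3$, $-x_1+x_3$, and $-2x_1-x_2$. The six variables are the vertices of $K_{2,2,2}$, the twelve factors in \eqref{eq:lfc} are its edges, and the exponents select a subgraph.
\end{example}

We prove the main theorem of \cite{Zhao14}, together with an explicit error term.

\begin{theorem}[Relative Szemer\'edi theorem]\label{thm:main}
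Fix $k\ge3$ and $0<\delta\le1$, and let $N$ be coprime to $(k-1)!$. If $\nu\colon\ZZ_N\to\RR_{\ge0}$ satisfies the $k$-linear forms condition, then every $f$ with $0\le f\le\nu$ and $\EE[f]\ge\delta$ has
\begin{equation}\label{eq:main}
\Lambda(f)\ge c(k,\delta)-o(1).
\end{equation}
Here $c(k,\delta)$ is the constant of Theorem~\ref{thm:sz}, and the $o(1)$ term depends only on $k$, $\delta$, and the rate of convergence in the linear forms condition.

More precisely, if the condition holds with error $\eta\in(0,1/2]$, then there is $\tf\colon\ZZ_N\to[0,1]$ with $\EE[\tf]\ge\delta$ and
\begin{equation}\label{eq:quant}
\abs{\Lambda(f)-\Lambda(\tf)}\ll\bigl(\log(1/\eta)\bigr)^{-1/2^k}.
\end{equation}
\end{theorem}

\section{Dense model theorem}\label{sec:model}

We measure the distance from $f$ to $\tf$ with a signed version of the test functions in \cite{Zhao14}. We describe them in a way that makes closure under multiplication immediate.

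\begin{definition}\label{def:test}
A \emph{cut product} is a function $u_1\cdots u_{k-1}$ on $\ZZ_N^{k-1}$, where each $u_i\colon\ZZ_N^{k-1}\to[-1,1]$ does not depend on the $i$th coordinate. We call $\varphi\colon\ZZ_N\to[-1,1]$ a \emph{test function} if $\varphi(x_1+\dots+x_{k-1})$ is a convex combination of cut products. Let $\cF$ be the set of test functions, and for $h\colon\ZZ_N\to\RR$ put
\[
\norm{h}=\sup_{\varphi\in\cF}\ang{h,\varphi}.
\]
\end{definition}

The set $\cF$ is convex and contains the constants $\pm1$. It is closed under multiplication, because a product of cut products is a cut product. In particular $\cF=-\cF$, so $\norm{\cdot}$ is a seminorm, and
\begin{equation}\label{eq:norm}
\abs{\EE[h]}\le\norm{h}\le\EE[\abs{h}].
\end{equation}

\begin{example}
Let $k=3$ and $\abs{f_1},\abs{f_3}\le1$. Then $\varphi(n)=\EE[f_1(n-d)f_3(n+d)\mid d\in\ZZ_N]$ is a test function, since $\varphi(x+y)=\EE[f_1(2y-z)f_3(2x+z)\mid z\in\ZZ_N]$.
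\end{example}

\begin{lemma}[Dense model]\label{lem:model}
Let $f,\nu\colon\ZZ_N\to\RR$ satisfy $0\le f\le\nu$ and $\EE[\nu]\le2$. For every $\e>0$ there is $\tf\colon\ZZ_N\to[0,1]$ with
\[
\norm{f-\tf}\le\e+2^{1/\e^2}\norm{\nu-1}.
\]
\end{lemma}

\begin{proof}
Write $f=a\nu$ with $a\colon\ZZ_N\to[0,1]$. We maintain a finite list of pairs $(w,t)$, in which each $t$ is a number in $[0,1]$ and the $w$ are nonnegative test functions with sum $1$. To such a list we attach
\[
\tf=\sum_{(w,t)}tw\qquad\text{and}\qquad\cE=\sum_{(w,t)}\EE[\nu w(a-t)^2].
\]
Thus $0\le\tf\le1$ and $\cE\ge0$. We start with the single pair $(1,1/2)$, for which $\cE\le1/2$.

Suppose that $\ang{f-\nu\tf,\varphi}>\e$ for some $\varphi\in\cF$. Split every pair $(w,t)$ into
\begin{equation}\label{eq:split}
\Bigl(\frac{1+\varphi}{2}\,w,\ t+\frac\e2\Bigr)\qquad\text{and}\qquad\Bigl(\frac{1-\varphi}{2}\,w,\ t-\frac\e2\Bigr).
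\end{equation}
The new functions are again nonnegative test functions with sum $1$. Take $z=a-t$ in the identity
\[
\frac{1+\varphi}{2}\Bigl(z-\frac\e2\Bigr)^2+\frac{1-\varphi}{2}\Bigl(z+\frac\e2\Bigr)^2=z^2-\e z\varphi+\frac{\e^2}{4},
\]
multiply by $\nu w$, average, and sum over the old list. Since $\sum\nu w(a-t)=f-\nu\tf$, the change in $\cE$ is
\[
-\e\ang{f-\nu\tf,\varphi}+\frac{\e^2}{4}\EE[\nu]<-\frac{\e^2}{2}.
\]
If a new value $t\pm\e/2$ lies outside $[0,1]$, move it to the nearer endpoint. This cannot increase $\cE$, because $0\le a\le1$.

The process therefore stops after at most $1/\e^2$ steps, with at most $2^{1/\e^2}$ pairs. At that point every $\varphi\in\cF$ satisfies
\[
\ang{f-\tf,\varphi}=\ang{f-\nu\tf,\varphi}+\sum_{(w,t)}t\,\ang{\nu-1,w\varphi}\le\e+2^{1/\e^2}\norm{\nu-1},
\]
since each $w\varphi$ is a test function.
\end{proof}

\section{Counting lemma}\label{sec:count}

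From now on $N$ is coprime to $(k-1)!$, the function $\nu$ satisfies the $k$-linear forms condition with error $\eta\in(0,1/2]$, and
\[
\theta=\eta^{1/2^{k-1}}<1.
\]
We show that an AP count is small as soon as one of its functions has small norm.

\begin{lemma}[Counting lemma]\label{lem:count}
If $f_1,\dots,f_k\colon\ZZ_N\to\RR$ satisfy $\abs{f_i}\le\nu+1$ for all $i$, then for every $\ell\in[k]$,
\[
\abs{\Lambda(f_1,\dots,f_k)}^{2^{k-1}}\ll\norm{f_\ell}+\theta.
\]
\end{lemma}

We first draw one consequence from the linear forms condition. Write $\nu_j=\nu\circ\psi_j$. A \emph{system} $F$ is a family of functions $F_{j,\omega}\colon\ZZ_N^{[k]\setminus\{j\}}\to\RR$, indexed like the factors in \eqref{eq:lfc}, with $\abs{F_{j,\omega}}\le\nu_j+1$. Put
\[
T(F)=\EE\Bigl[\prod_{j,\omega}F_{j,\omega}(x^{(\omega)})\Bigr].
\]
Bounding each factor by $\nu_j+1$ and expanding, we see from \eqref{eq:lfc} that $T(F)=O(1)$ for every system.

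The next lemma is a version of the strong linear forms estimate \cite[Lem.~6.3]{CFZ15}. We arrange its Cauchy-Schwarz steps as reflections, as in \cite{CL17}, so that every intermediate average is again of the form $T(F)$.

\begin{lemma}\label{lem:slf}
If $F$ is a system with $F_{j,\tau}=\nu_j-1$ for some index $(j,\tau)$, then $T(F)=O(\theta)$.
\end{lemma}

\begin{proof}
For $i\in[k]$ and $b\in\{0,1\}$, define a system $R_{i,b}F$ by
\[
(R_{i,b}F)_{i,\omega}=\nu_i+1,\qquad (R_{i,b}F)_{m,\omega}=F_{m,\omega'}\quad(m\ne i),
\]
where $\omega'$ is $\omega$ with its $i$th coordinate reset to $b$.

In $T(F)$, the factors $F_{i,\omega}$ involve neither $x_i^{(0)}$ nor $x_i^{(1)}$. Let $U$ be their product, and let $W\ge\abs{U}$ be the same product with each factor replaced by $\nu_i+1$. Every other factor has exactly one of $x_i^{(0)},x_i^{(1)}$ among its arguments. Let $A_b$ be the average over $x_i^{(b)}$ of the product of those with $\omega_i=b$. By Cauchy-Schwarz,
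\[
T(F)^2=\EE[UA_0A_1]^2\le\EE[WA_0^2]\,\EE[WA_1^2]=T(R_{i,0}F)\,T(R_{i,1}F).
\]
Both factors on the right are nonnegative and $O(1)$. Hence $T(F)^2\ll T(R_{i,b}F)$ for every system $F$ and either value of $b$.

Now apply $R_{i,\tau_i}$ for each $i\ne j$ in turn. This gives $T(F)^{2^{k-1}}\ll T(F^*)$, where for all $\omega$ we have $F^*_{j,\omega}=F_{j,\tau}=\nu_j-1$ and $F^*_{i,\omega}=\nu_i+1$ if $i\ne j$. By \eqref{eq:lfc}, expanding $T(F^*)$ yields $O(1)$ terms of the form $\pm1+O(\eta)$, with equally many of each sign. So $T(F^*)=O(\eta)$.
\end{proof}

Given $j\in[k]$ and functions $(f_i)_{i\ne j}$ on $\ZZ_N$, their \emph{dual function} is
\[
D(n)=\EE\Bigl[\prod_{i\ne j}f_i(n+(i-j)d)\Bigm| d\in\ZZ_N\Bigr],
\]
so that $\Lambda(f_1,\dots,f_k)=\ang{f_j,D}$. We have $\psi_i(x)=\psi_j(x)+(i-j)d$ with $d=-(x_1+\dots+x_k)$. As $x_j$ varies, this $d$ runs through $\ZZ_N$ while $\psi_j(x)$ stays fixed. Therefore
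\begin{equation}\label{eq:dual}
D(\psi_j(x))=\EE\Bigl[\prod_{i\ne j}f_i(\psi_i(x))\Bigm| x_j\in\ZZ_N\Bigr].
\end{equation}
We record two observations.

\begin{enumerate}
\item[(a)] \emph{A function $\varphi$ lies in $\cF$ if and only if $\varphi\circ\psi_j$ is a convex combination of cut products in the variables $(x_i)_{i\ne j}$. In particular, $D\in\cF$ if $\abs{f_i}\le1$ for all $i\ne j$.}

Indeed, the coefficients $i-j$ with $i\ne j$ are invertible in $\ZZ_N$, and rescaling the variables preserves cut products. The second claim follows from \eqref{eq:dual}, where the product is a cut product for each fixed $x_j$.

\smallskip
\item[(b)] \emph{Let $D$ and $D'$ be the dual functions of $(f_i)_{i\ne j}$ and $(f_i')_{i\ne j}$, and suppose that $h$ and all the $f_i,f_i'$ are at most $\nu+1$ in absolute value. If one of these $2k-1$ functions equals $\nu+1$, then replacing it by $1$ halves $\EE[hDD']$, up to an error $O(\theta)$.}

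Indeed, expand $D$ and $D'$ by \eqref{eq:dual}, using $x_j^{(0)}$ for the first and $x_j^{(1)}$ for the second. This shows that $\EE[hDD']=T(F)$, where
\[
F_{j,\mathbf 0}=h\circ\psi_j,\qquad F_{i,\mathbf 0}=f_i\circ\psi_i,\qquad F_{i,\mathbf e_j}=f_i'\circ\psi_i\qquad(i\ne j),
\]
and all other members of $F$ equal $1$. Here $\mathbf e_j$ has a single $1$, in coordinate $j$. Now write $\nu+1=2\cdot1+(\nu-1)$ and apply Lemma~\ref{lem:slf} to the second term.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Fix $j\in[k]$. Let $D$ be the dual function of $(f_i)_{i\ne j}$, and let $\sigma=\sgn D$. Let $M$ be the dual function obtained when every $f_i$ is replaced by $\nu+1$, so that $\abs{D}\le M$. Then
\begin{equation}\label{eq:sign}
\ang{f_j,D}^2\ \ll\ \EE[(\nu+1)D^2]\ \ll\ \EE[D^2]+\theta\ \le\ \EE[\sigma DM]+\theta\ \ll\ \ang{\sigma,D}+\theta.
\end{equation}
The first step is Cauchy-Schwarz with weight $\nu+1$, whose mean is at most $3$. The second is (b). The third holds pointwise, as $\sigma D=\abs{D}$. The fourth is (b) applied to each of the $k-1$ copies of $\nu+1$ in $M$.

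In terms of $\Lambda$, inequality \eqref{eq:sign} reads
\[
\Lambda(f_1,\dots,f_k)^2\ll\Lambda(f_1,\dots,f_{j-1},\sigma,f_{j+1},\dots,f_k)+\theta.
\]
Since $\abs{\sigma}\le1\le\nu+1$, the new tuple satisfies the hypothesis of the lemma. We may therefore apply this for each $j\ne\ell$ in turn, squaring each time and using $\theta^2\le\theta$. We obtain functions $\sigma_j\colon\ZZ_N\to[-1,1]$ with
\[
\abs{\Lambda(f_1,\dots,f_k)}^{2^{k-1}}\ll\Lambda(\sigma_1,\dots,\sigma_{\ell-1},f_\ell,\sigma_{\ell+1},\dots,\sigma_k)+\theta.
\]
By (a), the dual function of $(\sigma_j)_{j\ne\ell}$ is a test function, so the count on the right is at most $\norm{f_\ell}$.
\end{proof}

\section{Proof of the relative Szemer\'edi theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first check that $\norm{\nu-1}\ll\theta$. Let $\varphi\in\cF$. By (a) with $j=k$, the number $\ang{\nu-1,\varphi}$ is a convex combination of averages $\EE[(\nu_k-1)u_1\cdots u_{k-1}]$, where $u_1\cdots u_{k-1}$ is a cut product in $x_1,\dots,x_{k-1}$. Each such average is $T(F)$ for the system with $F_{k,\mathbf 0}=\nu_k-1$, with $F_{i,\mathbf 0}=u_i$ for $i<k$, and with all other members equal to $1$. So it is $O(\theta)$ by Lemma~\ref{lem:slf}.

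Define $\e>0$ by $2^{1/\e^2}=\theta^{-1/2}$. Then $\e\ll(\log(1/\eta))^{-1/2}$ and $\theta\le\theta^{1/2}=2^{-1/\e^2}\le\e$. Since $\EE[\nu]\le1+\eta\le2$, Lemma~\ref{lem:model} gives $\tf\colon\ZZ_N\to[0,1]$ with
\[
\norm{f-\tf}\le\e+O(\theta^{1/2})\ll\e.
\]
If $\EE[\tf]<\delta$, increase the values of $\tf$ within $[0,1]$ until its mean is $\delta$. By \eqref{eq:norm}, the nonnegative function that we add has mean at most $\EE[f-\tf]\le\norm{f-\tf}$, and so $\norm{f-\tf}$ at most doubles. Thus we may assume that $\EE[\tf]\ge\delta$.

Each of $f$, $\tf$, and $f-\tf$ is at most $\nu+1$ in absolute value. By multilinearity and Lemma~\ref{lem:count},
\[
\abs{\Lambda(f)-\Lambda(\tf)}\le\sum_{\ell=1}^k\bigl|\Lambda(\underbrace{\tf,\dots,\tf}_{\ell-1},f-\tf,f,\dots,f)\bigr|\ll(\e+\theta)^{1/2^{k-1}}\ll\bigl(\log(1/\eta)\bigr)^{-1/2^k}.
\]
This is \eqref{eq:quant}. Under the $k$-linear forms condition we may let $\eta\to0$ as $N\to\infty$, and then Theorem~\ref{thm:sz} applied to $\tf$ gives \eqref{eq:main}.
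\end{proof}

\end{document}
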